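\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\VCat}{\V\text{-}\cat{Cat}}
\newcommand{\WCat}{\W\text{-}\cat{Cat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demph}[1]{{\bfseries #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Change of enrichment and acyclic comonoids}
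\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adjunction between categories of enriched categories induced by an adjunction $L \dashv R$ in which $R$ is lax monoidal. We show that the induced left adjoint preserves equivalences if and only if tensoring with $LI$ reflects isomorphisms and $R$ preserves the groups of units of monoids. This answers a question of Strong. We show that it is not enough for $LI$ to be non-empty, and that it is not necessary for $L$ to preserve the unit. We then give a necessary and sufficient condition for a Quillen adjunction with lax monoidal right adjoint to induce a Quillen adjunction between Dwyer--Kan model structures. For simplicial categories the condition is that the derived image of the unit be an acyclic space.
\end{abstract}

\section*{Introduction}

In this paper we determine when changing the base of enrichment along an adjunction is compatible with equivalence of enriched categories. A lax monoidal functor $R\colon \W \to \V$ can be applied to the hom-objects of a $\W$-category, and this gives a 2-functor
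\[R_*\colon \WCat \lra \VCat,\]
as in the work of Eilenberg and Kelly \cite{ek}. If $R$ has a left adjoint $L$, and $\W$ has well-behaved colimits, then the functor $R_*$ has a left adjoint $L_!$. When $L$ is strong monoidal, $L_!$ just applies $L$ to hom-objects and is again a 2-functor. In general, however, $L$ is only oplax monoidal, and $L_!$ has to be built from generators and relations. It may then send equivalent $\V$-categories to inequivalent $\W$-categories.

Adjunctions of this kind are common in homotopy theory, the standard example being the Dold--Kan correspondence. Schwede and Shipley \cite{ss} dealt with monoids under the assumption that $L$ is strong monoidal up to weak equivalence, and Muro \cite{mur} dealt with enriched categories under assumptions of the same kind. More recently Strong \cite[Theorem~6.15]{str} has proved a change of enrichment theorem for monoidal model categories whose hypotheses include an axiom of ``lax unitality''. In \cite[Section~7]{str} he shows by an example that some such hypothesis is needed, and raises the following questions for ordinary categories $\V$ and $\W$.
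\begin{itemize}
\item Is there a necessary and sufficient condition on $(L,R)$ for the induced adjunction to be homotopical?
\item In his example the image $LI$ of the unit is empty. Is it enough for $LI$ to be non-empty?
\end{itemize}
Since $R_*$ always preserves equivalences, we read the first question as asking when $L_!$ does. We will see that several other readings lead to the same condition.

Our main result, Theorem~\ref{main}, is that $L_!$ preserves equivalences if and only if
\begin{itemize}
\item the functor $LI \otimes -$ reflects isomorphisms, and
\item every monoid $M$ in $\W$ has the same group of units as $RM$, via the canonical map.
\end{itemize}
Thus the first of these is the appropriate sense of ``non-empty''. It does not imply the second, even for $\V=\W=\cat{Set}$, and Strong's second question has a negative answer.

The idea is that $J=LI$ is a comonoid, and that the morphisms of $R_*B$ are ``$J$-indexed families'' of morphisms of $B$. So $R_*$ leaves the objects alone but may create new isomorphisms, and this turns out to be the only obstruction. Moreover it can be detected inside $\W$. We call a comonoid \emph{acyclic} if it creates no new isomorphisms; the precise definition mentions neither $\V$ nor any enriched category other than the base.

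The definition also makes sense in the homotopy category of a monoidal model category. In Theorem~\ref{quillen} we show that, whenever the Dwyer--Kan model structures exist in their usual form, $(L_!,R_*)$ is a Quillen adjunction if and only if the derived image of the unit is an acyclic comonoid. We work out what this means in the following cases; the first of the homotopical ones is the reason for the name.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
ordinary base $\W$ & $J$ is acyclic if and only if \\
\hline
sets & $J$ has one element \\
any additive base & $J \to I$ is invertible \\
posets & $J$ is connected \\
categories & $J$ has one object and $H_1(J)=0$ \\
strict $n$-categories & the abelianisation of $J$ is $\ZZ$ in degree $0$ \\[4pt]
\hline
model category $\W$ & $J$ is acyclic if and only if \\
\hline
simplicial sets (Kan or Joyal) & $J$ has the homology of a point \\
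categories & $J$ is connected and $H_1(J)=0$ \\
any stable base & $J \to I$ is a weak equivalence \\
\hline
\end{tabular}
\end{center}
In particular, preservation of the unit is exactly what is needed for linear and differential graded categories, but is more than is needed for 2-categories and simplicial categories.

The sections are arranged in the following way. In Section~\ref{change} we recall the functors $R_*$ and $L_!$ and introduce the comonoid $J$. In Section~\ref{acyclic} we define acyclic comonoids and prove the facts about them that are common to the ordinary and homotopical settings. In Section~\ref{ordinary} we answer Strong's questions, and in Section~\ref{homotopical} we treat model categories.

\section{Change of enrichment}\label{change}

In this section we recall the adjunction to be studied. Throughout, $\V$ is a monoidal category, $\W$ is a complete and cocomplete closed symmetric monoidal category, and
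\[L\colon \V \rightleftarrows \W \colon R\]
is an adjunction in which the right adjoint $R$ is lax monoidal. We do not ask $R$ to respect any symmetry. We write $I$ for both units.

Our terminology for enriched categories follows \cite{kel}. We write $B_0$ for the underlying category of $B$, $m$ for composition and $j_x\colon I \to B(x,x)$ for identities. An enriched functor $F\colon B \to C$ is an \demph{isofibration} if every isomorphism $Fx \to y$ in $C_0$ is the image of an isomorphism in $B_0$ with source $x$. Over either base we write $\one$ and $\II$ for the enriched categories with one and two objects respectively, and all hom-objects equal to $I$. Functors $\one \to B$ are objects of $B$, functors $\II \to B$ are isomorphisms in $B_0$, and the evident functor $t\colon \II \to \one$ is an equivalence.

The $\V$-category $R_*B$ has the same objects as $B$ and has hom-objects $RB(x,y)$. By doctrinal adjunction \cite{kel2} the constraints of $R$ correspond to an oplax monoidal structure
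\[L(X \otimes Y) \lra LX \otimes LY, \qquad LI \lra I.\]
A $\V$-functor $F\colon A \to R_*B$ therefore amounts to a function on objects together with maps $LA(a,b) \to B(Fa,Fb)$, subject to
\begin{itemize}
\item for composition, equations between maps out of $L\big(A(b,c) \otimes A(a,b)\big)$, and
\item for identities, equations between maps out of $LI$.
\end{itemize}
Free $\W$-categories on graphs exist, as do coequalisers of $\W$-categories \cite{wol}. Imposing these equations on the free $\W$-category on the graph $LA(-,-)$ gives the value $L_!A$ of the left adjoint of $R_*$. The unit $\eta\colon A \to R_*L_!A$ is the identity on objects, and $L_!\one \cong \one$ because both represent the functor taking $B$ to its set of objects.

An oplax monoidal functor preserves comonoids, so $J=LI$ is a comonoid in $\W$. We write
\[\delta\colon J \lra J \otimes J, \qquad \eps\colon J \lra I\]
for the structure maps of this or any other comonoid. The following is the usual convolution construction.

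\begin{definition}
Let $J$ be a comonoid in a monoidal category $\cH$, and let $B$ be an $\cH$-category. The category $B_J$ has
\begin{itemize}
\item objects: those of $B$,
\item morphisms $x \to y$: maps $J \to B(x,y)$ in $\cH$,
\item composition: $g * f = m \circ (g \otimes f) \circ \delta$, with identities $j_x \circ \eps$.
\end{itemize}
There is an identity-on-objects functor
\[c\colon B_0 \lra B_J, \qquad c(u) = u \circ \eps.\]
A \demph{$J$-isomorphism} in $B$ is an isomorphism of $B_J$. It is \demph{constant} if it is equal to $c(u)$ for some isomorphism $u$ of $B_0$.
\end{definition}

An $\cH$-functor $F\colon B \to C$ induces a functor $B_J \to C_J$ compatible with $c$, and this is fully faithful if $F$ is. We use the definition for large $B$ as well. A $J$-isomorphism involves only two objects, so this causes no difficulty.

\begin{lemma}\label{underlying}
Let $J=LI$. There is an isomorphism $(R_*B)_0 \cong B_J$, natural in $B$. Under it, the 2-functor $R_*$ sends a natural transformation with components $u_a$ to the one with components $c(u_a)$.
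\end{lemma}

\begin{proof}
Transposition identifies maps $I \to RB(x,y)$ with maps $J \to B(x,y)$. By the definition of the oplax structure, if $f\colon I \to RX$ and $g\colon I \to RY$ have transposes $\bar f$ and $\bar g$, then
\[I \cong I \otimes I \xrightarrow{\,g \otimes f\,} RY \otimes RX \lra R(Y \otimes X)\]
has transpose $(\bar g \otimes \bar f)\circ\delta$. So composition is preserved. Likewise, for $u\colon I \to X$ the composite of $I \to RI$ with $Ru$ has transpose $u\circ\eps$, which deals with identities and with components of transformations.
\end{proof}

\begin{example}\label{realise}
Every comonoid $J$ in $\W$ arises in this way. Take $\V=\W$ and $L = J \otimes -$, with the oplax structure given by $\delta$, $\eps$ and the symmetry. Then $R$ is the internal hom $[J,-]$.
\end{example}

\section{Acyclic comonoids}\label{acyclic}

In this section we fix a closed symmetric monoidal category $\cH$ and a comonoid $J$ in it. We assume no limits or colimits unless we say so, since $\cH$ will later be a homotopy category.

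Let $\cM$ be an $\cH$-category with tensors, for example $\cH$ itself. A morphism $X \to Y$ of $\cM_J$ is then a map $f\colon J \otimes X \to Y$, and we put
\[f^\sharp = (1 \otimes f)\circ(\delta \otimes 1)\colon J \otimes X \lra J \otimes Y.\]
In these terms $g*f = g \circ f^\sharp$ and $c(u) = u \circ (\eps \otimes 1)$, so that $c(u)^\sharp = J \otimes u$.

\begin{lemma}\label{sharp}
A map $f\colon J \otimes X \to Y$ is a $J$-isomorphism in $\cM$ if and only if $f^\sharp$ is invertible.
\end{lemma}

\begin{proof}
The category $\cM_J$ is the co-Kleisli category of the comonad $J \otimes -$. The functor $f \mapsto f^\sharp$ is the full embedding into the category of coalgebras followed by the forgetful functor, and both of these reflect isomorphisms.
\end{proof}

\begin{definition}
The comonoid $J$ is \demph{acyclic} if
\begin{itemize}
\item[(A1)] the functor $J \otimes -\colon \cH \to \cH$ reflects isomorphisms, and
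\item[(A2)] every $J$-isomorphism between objects of $\cH$ is constant.
\end{itemize}
\end{definition}

If $\eps$ is invertible then $J$ is clearly acyclic. The point of the definition is that these two conditions on the base control all enriched categories.

\begin{proposition}\label{key}
If $J$ is acyclic then every $J$-isomorphism in every $\cH$-category is constant.
\end{proposition}

\begin{proof}
Let $f\colon J \to B(x,y)$ be a $J$-isomorphism in $B$. For each object $z$, the $\cH$-functor $B(z,-)\colon B \to \cH$ sends $f$ to a $J$-isomorphism
\[f_z = m \circ (f \otimes 1)\colon J \otimes B(z,x) \lra B(z,y).\]
By (A2) we have $f_x = \theta \circ (\eps \otimes 1)$ for some $\theta\colon B(x,x) \to B(x,y)$. Composing both sides with $1 \otimes j_x$ gives $f = c(u)$, where $u = \theta \circ j_x$.

It remains to see that $u$ is invertible. Let $u_z\colon B(z,x) \to B(z,y)$ be composition with $u$. Then $f_z = c(u_z)$, so $J \otimes u_z = f_z^\sharp$ is invertible by Lemma~\ref{sharp}, and $u_z$ is invertible by (A1). Applying $\cH(I,-)$, we find that composition with $u$ is a bijection $B_0(z,x) \to B_0(z,y)$ for every $z$. Hence $u$ is an isomorphism.
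\end{proof}

In the other direction, we will show that $J$-isomorphisms are constant by lifting them to a path object.

\begin{lemma}\label{path}
Let $s\colon B \to P$ and $d_0,d_1\colon P \to B$ be $\cH$-functors with $d_0s=d_1s=1$. Suppose that $d_0$ is fully faithful and that
\[(d_0,d_1)\colon P_J \lra B_J \times B_J\]
is an isofibration. Then every $J$-isomorphism in $B$ is constant.
\end{lemma}

\begin{proof}
Let $f\colon x \to y$ be a $J$-isomorphism, and lift $(1_x,f)$ to a $J$-isomorphism $g\colon sx \to p$. As $d_0$ is fully faithful and $d_0p=x$, there is an isomorphism $u\colon sx \to p$ in $P_0$ with $d_0u=1_x$. Now $g$ and $c(u)$ have the same image under the faithful functor $d_0\colon P_J \to B_J$, so they are equal. Thus $f = d_1g = c(d_1u)$.
\end{proof}

When $\cH$ has colimits we can replace (A2) by a condition on monoids. If $M$ is a monoid in $\cH$ then $\cH(I,M)$ and $\cH(J,M)$ are ordinary monoids, the latter under convolution. We write $(-)^\times$ for the group of units.

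\begin{proposition}\label{units}
Suppose that $\cH$ is cocomplete and that $J$ satisfies \textup{(A1)}. Then $\eps$ is an epimorphism, and $J$ is acyclic if and only if
\[c\colon \cH(I,M)^\times \lra \cH(J,M)^\times\]
is a bijection for every monoid $M$.
\end{proposition}

\begin{proof}
Suppose $u,v\colon I \to X$ satisfy $u\eps=v\eps$. Applying $(-)^\sharp$ gives $J \otimes u = J \otimes v$. As $J \otimes -$ preserves coequalisers, it inverts the coequaliser of $u$ and $v$. By (A1) that coequaliser is invertible, so $u=v$. Thus $\eps$ is an epimorphism, and the displayed map is always injective. If $J$ is acyclic then it is surjective, by Proposition~\ref{key} applied to $M$ regarded as a one-object $\cH$-category.

Conversely, suppose the displayed map is always surjective. Let $f\colon J \otimes X \to Y$ be a $J$-isomorphism with inverse $g$. We will turn $f$ into an automorphism of a larger object. Put $X_n=X$ for even $n$ and $X_n=Y$ for odd $n$, and let
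\[Z = \coprod_{n \in \ZZ} X_n.\]
Define $\sigma\colon J \otimes Z \to Z$ by sending $J \otimes X_n$ to $X_{n+1}$, using $f$ for even $n$ and $g$ for odd $n$. Then $\sigma^\sharp$ carries each summand $J \otimes X_n$ isomorphically to the next, so $\sigma$ is a $J$-isomorphism. Our assumption, applied to the monoid $[Z,Z]$, gives $\sigma=c(u)$ for some $u\colon Z \to Z$.

Let $q\colon Z \to Q$ be the coequaliser of $u$ and $1_Z$, with components $q_n\colon X_n \to Q$. Then $J \otimes q$ is the coequaliser of $J \otimes u = \sigma^\sharp$ and the identity. In other words, the maps $J \otimes q_n$ form a colimit cocone for the chain of isomorphisms
\[\cdots \xrightarrow{\,g^\sharp\,} J \otimes X_0 \xrightarrow{\,f^\sharp\,} J \otimes X_1 \xrightarrow{\,g^\sharp\,} J \otimes X_2 \xrightarrow{\,f^\sharp\,} \cdots.\]
So each $J \otimes q_n$ is invertible, and by (A1) so is each $q_n$. Finally $qu=q$ gives $q\circ\sigma = q\circ(\eps \otimes 1)$, which on the summand $J \otimes X_0$ reads $q_1\circ f = q_0\circ(\eps \otimes 1)$. Hence $f = c(q_1^{-1}q_0)$, and (A2) holds.
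\end{proof}

In the additive case there are no acyclic comonoids other than the obvious ones.

\begin{proposition}\label{additive}
If $\cH$ is additive then $J$ is acyclic if and only if $\eps$ is invertible.
\end{proposition}

\begin{proof}
Suppose $J$ is acyclic. Identify $J \otimes (I \oplus J)$ with $J \oplus (J \otimes J)$, and consider the map $f\colon J \otimes (I \oplus J) \to I \oplus J$ given by
\[f = \begin{pmatrix} \eps & 0 \\ 1 & \eps \otimes 1 \end{pmatrix}, \qquad\text{for which}\qquad f^\sharp = \begin{pmatrix} 1 & 0 \\ \delta & 1 \end{pmatrix}.\]
By Lemma~\ref{sharp} this is a $J$-isomorphism, so by (A2) it is constant. Its lower left entry then shows that $1_J$ factors through $\eps$, so $\eps$ is a split monomorphism. Thus $J \otimes \eps$ is a split monomorphism. It also has the section $\delta$, so it is invertible, and $\eps$ is invertible by (A1). The converse has already been noted.
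\end{proof}

\section{Ordinary bases}\label{ordinary}

We now return to the adjunction $L \dashv R$ of Section~\ref{change}, with $J=LI$. We write $[A,B]_{\cong}$ for the groupoid of enriched functors $A \to B$ and natural isomorphisms.

\subsection{The criterion}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] The functor $L_!$ preserves equivalences.
\item[\textup{(2)}] The functor $L_!$ sends $t\colon \II \to \one$ to an equivalence.
\item[\textup{(3)}] The functor $R_*$ preserves isofibrations.
\item[\textup{(4)}] The 2-functor $R_*$ has a left biadjoint, when the 2-cells of $\VCat$ and $\WCat$ are taken to be the natural isomorphisms.
\item[\textup{(5)}] For all $A$ and $B$, the functor
\[[L_!A,B]_{\cong} \lra [A,R_*B]_{\cong}, \qquad G \longmapsto R_*G \circ \eta\]
is an isomorphism of groupoids.
\item[\textup{(6)}] Every $J$-isomorphism in every $\W$-category is constant.
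\item[\textup{(7)}] The comonoid $J$ is acyclic.
\item[\textup{(8)}] The functor $LI \otimes -$ reflects isomorphisms, and for every monoid $M$ in $\W$ the canonical map $\W(I,M)^\times \to \V(I,RM)^\times$ is a bijection.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (7) and (8) are equivalent by Proposition~\ref{units} and Lemma~\ref{underlying}. We prove
\[(7) \Rightarrow (5) \Rightarrow (1) \Rightarrow (2) \Rightarrow (6) \Rightarrow (7),\]
of which $(1) \Rightarrow (2)$ is immediate, and then deal with (4) and (3).

\subsubsection*{From (7) to (5).}

Let $G\colon C \to B$ be an enriched functor, over either base. Given any family of isomorphisms $u_a\colon Ga \to b_a$ in $B_0$, conjugation defines the unique enriched functor $G'$ with $G'a=b_a$ for which $u$ is a natural isomorphism $G \Rightarrow G'$. So the natural isomorphisms with source $G$ are precisely the families of isomorphisms with sources $Ga$.

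The functor in (5) is bijective on objects by adjointness. Since $\eta$ is the identity on objects, Lemma~\ref{underlying} shows that it acts on morphisms with source $G$ by
\[(u_a)_{a \in A} \longmapsto \big(c(u_a)\big)_{a \in A}.\]
Now $c$ is a bijection from the isomorphisms with a given source to the $J$-isomorphisms with that source: it is surjective by Proposition~\ref{key}, and injective because $\eps$ is an epimorphism by Proposition~\ref{units}. A functor which is bijective on objects, and on the morphisms out of each object, is an isomorphism.

\subsubsection*{From (5) to (1).}

Let $F\colon A \to A'$ be an equivalence. For every $B$, composition with $F$ is a bijection on isomorphism classes of functors into $R_*B$. By (5), composition with $L_!F$ is a bijection on isomorphism classes of functors into $B$. By the Yoneda lemma $L_!F$ is invertible in the category of $\W$-categories and isomorphism classes of functors; that is, it is an equivalence.

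\subsubsection*{From (2) to (6).}

By Lemma~\ref{underlying} a $J$-isomorphism in $B$ is a functor $\II \to R_*B$. So $\eta\colon \II \to R_*L_!\II$ is a $J$-isomorphism $w\colon 0 \to 1$ in $L_!\II$, and every $J$-isomorphism is the image of $w$ under a $\W$-functor. It therefore suffices to show that $w$ is constant.

Put $p = L_!t\colon L_!\II \to L_!\one$. By naturality of $\eta$, the morphism $p(w)$ is an identity. By (2) the functor $p$ is fully faithful, so there is an isomorphism $u\colon 0 \to 1$ in $(L_!\II)_0$ such that $p(u)$ is an identity. Then $w$ and $c(u)$ have the same image under $p$, and hence $w=c(u)$.

\subsubsection*{From (6) to (7).}

Applying (6) to $\W$ gives (A2). For (A1) we apply it to the $\W$-category $\W^{\to}$ of arrows in $\W$, in which tensors are computed pointwise. Let $h\colon X \to Y$ be a map such that $J \otimes h$ is invertible. The morphism
\[(1_X,h)\colon 1_X \lra h\]
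of $\W^{\to}$ is inverted by $J \otimes -$, so its image under $c$ is a $J$-isomorphism by Lemma~\ref{sharp}. By (6) the arrows $1_X$ and $h$ are isomorphic, and so $h$ is invertible.

\subsubsection*{Condition (4).}

Clearly (5) implies (4). Suppose (4) holds, and let $P$ be the value of the biadjoint at $\one$. The unit picks out an object $p$ of $P$ such that, for every $B$, the functor
\[[P,B]_{\cong} \lra [\one,R_*B]_{\cong}, \qquad G \longmapsto Gp, \quad \alpha \longmapsto c(\alpha_p)\]
is an equivalence. Taking $B=\one$ we see that there is a functor $r\colon P \to \one$. Now let $f\colon x \to y$ be a $J$-isomorphism in any $B$, and regard $x$ and $y$ as functors $\one \to B$. By fullness there is a natural isomorphism $\alpha\colon xr \Rightarrow yr$ with $c(\alpha_p)=f$. So (6) holds.

\subsubsection*{Condition (3).}

Suppose (6) holds and $F\colon B \to C$ is an isofibration. Any $J$-isomorphism $Fx \to y$ is of the form $c(u)$ with $u$ invertible, and if $v$ is an isomorphism lifting $u$ then $c(v)$ lifts $c(u)$. So $R_*F$ is an isofibration.

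Conversely, suppose (3) holds and let $B$ be a $\W$-category. Let $P$ be the $\W$-category whose objects are the isomorphisms $u\colon x \to y$ of $B_0$, the hom-object from $u\colon x \to y$ to $u'\colon x' \to y'$ being $B(x,x')$. There is a fully faithful source functor $d_0\colon P \to B$, a target functor $d_1\colon P \to B$ given on hom-objects by conjugation, and a common section $s$ with $sx=1_x$. The functor $(d_0,d_1)$ from $P$ to the cartesian product $B \times B$ is an isofibration, since a pair of isomorphisms $a\colon x \to x'$ and $b\colon y \to y'$ lifts to $a\colon u \to bua^{-1}$. As $R_*$ preserves products, (3) and Lemma~\ref{underlying} show that Lemma~\ref{path} applies. So (6) holds.
\end{proof}

\begin{remarks}
The restriction to invertible 2-cells in (5) matters. If the same functor is an isomorphism on the categories of all natural transformations, then taking $A=\one$ shows that $c\colon B_0 \to B_J$ is always an isomorphism. In particular $\W(I,X) \cong \W(J,X)$ via $\eps$ for all $X$, so $\eps$ is invertible. We will see shortly that this is strictly stronger than acyclicity.

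Note also that the obstruction does not recur when enrichment is iterated. If $\V$ and $R$ are symmetric then $R_*$ is itself a lax monoidal right adjoint, and we may repeat the construction with $\VCat$ and $\WCat$ as ordinary bases. The new comonoid is $L_!\one \cong \one$, so the conditions of the theorem hold at this second stage whatever $J$ was.
\end{remarks}

\subsection{Examples}

Additive bases are covered by Proposition~\ref{additive}: for these, $L_!$ preserves equivalences if and only if $LI \to I$ is invertible. We now turn to cartesian bases. Here each object is a comonoid in a unique way, and by Example~\ref{realise} each one occurs as $LI$.

\begin{proposition}\label{cartesian}
Let $\W$ be cartesian. An object $J$ is acyclic if and only if $J \times -$ reflects isomorphisms and every map from $J$ to a group object factors through the terminal object. The first condition holds whenever there is a map $1 \to J$.
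\end{proposition}

\begin{proof}
For a monoid $M$, the equations $ab=1=ba$ define a subobject $G$ of $M \times M$. It is a group object, and $\W(X,M)^\times \cong \W(X,G)$ naturally in $X$. Every group object arises in this way from itself, so the first statement follows from Proposition~\ref{units}. A map $1 \to J$ makes each morphism $h$ a retract of $J \times h$, which gives the second.
\end{proof}

\begin{example}\label{set}
A set is acyclic if and only if it has one element. In particular, take $\V=\W=\cat{Set}$ with
\[LX = X \amalg X, \qquad RX = X \times X.\]
Then $LI$ has two elements, and a $J$-isomorphism is a parallel pair of isomorphisms. So $L_!\II$ is the free groupoid on two parallel arrows, which is equivalent to the group $\ZZ$, whereas $L_!\one$ is trivial. Thus $LI$ is non-empty but $L_!$ does not preserve equivalences. This answers Strong's second question.
\end{example}

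\begin{example}
Example~\ref{set} satisfies the first half of condition (8) but not the second. For the opposite behaviour let $\W$ be the poset $\{0 \leq 1\}$, and let $J=0$. The only monoid is $1$, so the condition on units holds, but $J \times -$ inverts $0 \to 1$. So neither half of (8) can be omitted.
\end{example}

\begin{example}
Let $\W$ be the category of posets. In a group object inversion both preserves and reverses the order, so the group objects are just the discretely ordered groups. Hence a poset is acyclic if and only if it is connected (and in particular non-empty). For instance, with $J=\{0 \leq 1\}$ we obtain an adjunction for which $L_!$ preserves equivalences although $L$ does not preserve the unit.
\end{example}

For strict $n$-categories the answer comes from the Eckmann--Hilton argument. Recall, for example from \cite{ste}, that the abelianisation of a strict $n$-category $J$ has in degree $k$ the abelian group $\lambda_kJ$ generated by the $k$-cells, subject to the relations $[a \circ_i b] = [a]+[b]$ for $i<k$.

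\begin{proposition}
Let $1 \leq n \leq \omega$, and let $\W$ be the cartesian closed category of strict $n$-categories. An $n$-category $J$ is acyclic if and only if it has exactly one object and $\lambda_kJ=0$ for all $k \geq 1$.
\end{proposition}

\begin{proof}
Given an abelian group $A$ and an integer $0 \leq k \leq n$, let $E_kA$ be the $n$-category with
\begin{itemize}
\item one cell in each dimension below $k$,
\item the elements of $A$ as $k$-cells, all compositions being addition, and
\item in each dimension above $k$, exactly one cell from any cell to any parallel one.
\end{itemize}
This is a group object, and $n$-functors $J \to E_kA$ correspond to homomorphisms $\lambda_kJ \to A$. If $J$ is acyclic then it is non-empty by (A1), and all these $n$-functors are constant by Proposition~\ref{cartesian}. Taking the identity of $\lambda_kJ$, we find for $k=0$ that $J$ has one object, and for $k \geq 1$ that $\lambda_kJ=0$.

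Conversely, suppose $J$ satisfies these conditions, and let $f\colon J \to G$ be an $n$-functor to a group object. Write $e_k$ for the unit of the group of $k$-cells of $G$; it is the identity on $e_{k-1}$. After a translation we may assume that $f$ sends the object of $J$ to $e_0$. Suppose inductively that $f$ sends every $(k-1)$-cell to $e_{k-1}$. Then it sends every $k$-cell into the group $A$ of $k$-cells $e_{k-1} \to e_{k-1}$. Each composition $\circ_i$ with $i<k$ is a homomorphism $A \times A \to A$ having $e_k$ as a two-sided unit. By the Eckmann--Hilton argument it agrees with the group law, and $A$ is abelian. So $f$ induces a homomorphism $\lambda_kJ \to A$, which must be zero. Hence $f$ is constant, and Proposition~\ref{cartesian} applies.
\end{proof}

For $n=1$ the acyclic objects are thus the monoids with no non-trivial homomorphism to an abelian group, regarded as one-object categories. Any perfect group is an example.

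\section{Homotopical bases}\label{homotopical}

From now on $\V$ and $\W$ are closed symmetric monoidal model categories in the sense of \cite{hov}, and $L \dashv R$ is a Quillen adjunction with $R$ lax monoidal. We make no assumption about the maps $L(X \otimes Y) \to LX \otimes LY$.

\subsection{Background on Dwyer--Kan model structures}

The homotopy category $\Ho\W$ is closed symmetric monoidal, and the localisation functor is lax monoidal. So a $\W$-category $B$ gives a $\Ho\W$-category $hB$, and we write $\pi_0B$ for $(hB)_0$. A property is said to hold \emph{locally} if it holds on all hom-objects.

\begin{definition}\label{dk}
A model structure on $\WCat$ is of \demph{Dwyer--Kan type} if
\begin{itemize}
\item the weak equivalences are the local weak equivalences $F$ for which $\pi_0F$ is essentially surjective,
\item the trivial fibrations are the local trivial fibrations that are surjective on objects,
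\item the fibrant objects are the locally fibrant ones, and
\item the fibrations between fibrant objects are the local fibrations $F$ for which $\pi_0F$ is an isofibration.
\end{itemize}
\end{definition}

Examples are the model structures of Bergner on simplicial categories \cite{ber}, of Tabuada on differential graded categories \cite{tab}, and of Lack on 2-categories \cite{lac1,lac2}. Lurie constructs one for every excellent model category \cite[Proposition~A.3.2.4 and Theorem~A.3.2.24]{lur}, and this includes the Joyal model structure. For further existence results see \cite{bm,mur}; here we will take the existence of such structures as a hypothesis.

We need two standard facts.
\begin{itemize}
\item An adjunction between model categories is a Quillen adjunction as soon as its right adjoint preserves all trivial fibrations, and fibrations between fibrant objects. This is due to Dugger; see \cite[Proposition~8.5.4]{hir}.
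\item If $\cM$ is a $\W$-model category then $\Ho\cM$ is a $\Ho\W$-category with tensors, given by the derived tensors. A full sub-$\W$-category $B$ of $\cM$ on fibrant and cofibrant objects is locally fibrant, and $hB$ is the corresponding full subcategory of $\Ho\cM$. See \cite[Section~4.3]{hov} and \cite[Chapter~10]{rie}.
\end{itemize}

Now let $q\colon K \to I$ be a cofibrant replacement of the unit of $\V$, and put $J=LK$. The oplax constraints of $L$, restricted to cofibrant objects, make its left derived functor oplax monoidal. So $J$ is a comonoid in $\Ho\W$. Explicitly, $\eps$ and $\delta$ are represented by
\[LK \xrightarrow{\,Lq\,} LI \lra I \qquad\text{and}\qquad LK \xleftarrow{\,L(q \otimes 1)\,} L(K \otimes K) \lra LK \otimes LK.\]
The backward arrow is a weak equivalence because, by the unit axiom, $q \otimes 1$ is a weak equivalence between cofibrant objects.

\begin{lemma}\label{derived}
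For locally fibrant $B$ there is an isomorphism $\pi_0(R_*B) \cong (hB)_J$, natural in $B$.
\end{lemma}

\begin{proof}
As $B(x,y)$ is fibrant, the derived adjunction gives a bijection
\[\Ho\V\big(I,RB(x,y)\big) \cong \Ho\W\big(J,B(x,y)\big).\]
Every element on the left is represented by a map $f\colon K \to RB(x,y)$, and is sent to the class of its transpose $\bar f$. The composite of $f$ with $g\colon K \to RB(y,z)$ is represented by
\[K \xleftarrow{\,q \otimes 1\,} K \otimes K \xrightarrow{\,g \otimes f\,} RB(y,z) \otimes RB(x,y) \lra RB(x,z).\]
This transposes to
\[LK \longleftarrow L(K \otimes K) \lra LK \otimes LK \xrightarrow{\,m \circ (\bar g \otimes \bar f)\,} B(x,z),\]
which represents $\bar g * \bar f$. In the same way the identity of $x$ transposes to $j_x \circ \eps$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{quillen}
Suppose that $\VCat$ and $\WCat$ carry model structures of Dwyer--Kan type. Then
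\[L_!\colon \VCat \rightleftarrows \WCat \colon R_*\]
is a Quillen adjunction if and only if $J$ is an acyclic comonoid in $\Ho\W$.
\end{theorem}

\begin{proof}
Suppose $J$ is acyclic. The functor $R_*$ does not change objects and $R$ is right Quillen, so $R_*$ preserves trivial fibrations, fibrant objects and local fibrations. Let $F\colon B \to C$ be a fibration between fibrant objects. By Lemma~\ref{derived} we may identify $\pi_0(R_*F)$ with $(hB)_J \to (hC)_J$. By Proposition~\ref{key}, any isomorphism $Fx \to y$ in $(hC)_J$ is $c(u)$ for an isomorphism $u$ of $\pi_0C$. This lifts to an isomorphism $v$ of $\pi_0B$ with source $x$, and then $c(v)$ lifts $c(u)$. So $R_*F$ is a fibration, and the adjunction is Quillen by Dugger's criterion.

Conversely, suppose the adjunction is Quillen. Let $B$ be locally fibrant, and factor its diagonal as a weak equivalence followed by a fibration
\[B \xrightarrow{\,s\,} P \xrightarrow{\,(d_0,d_1)\,} B \times B.\]
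Then $P$ is fibrant, and $d_0$ is a weak equivalence, so $hd_0$ is fully faithful. The functor $R_*P \to R_*B \times R_*B$ is a fibration between fibrant objects, so it gives an isofibration on $\pi_0$. Products of fibrant objects of $\V$ are products in $\Ho\V$, so by Lemma~\ref{derived} this isofibration is
\[(hP)_J \lra (hB)_J \times (hB)_J.\]
By Lemma~\ref{path} every $J$-isomorphism in $hB$ is constant. It follows that every $J$-isomorphism in $\Ho\cM$ is constant, for any $\W$-model category $\cM$: replace its source and target by fibrant and cofibrant objects, and let $B$ be the full subcategory on these.

Taking $\cM=\W$ gives (A2). For (A1) take $\cM=\W^{\to}$ with the projective model structure. This is a $\W$-model category, since weak equivalences, fibrations, tensors and cotensors are pointwise and cofibrant objects are pointwise cofibrant. Up to isomorphism, any morphism of $\Ho\W$ is represented by a cofibration $h\colon X \to Y$ between cofibrant objects. Suppose that $J \otimes h$ is a weak equivalence. Then $(1_X,h)\colon 1_X \to h$ is a map between cofibrant objects of $\W^{\to}$ which becomes a weak equivalence on tensoring with $J$. By Lemma~\ref{sharp} its image under $c$ is a $J$-isomorphism in $\Ho(\W^{\to})$. As this is constant, $1_X$ and $h$ are isomorphic in $\Ho(\W^{\to})$, and hence as arrows of $\Ho\W$. So $h$ is invertible in $\Ho\W$, as required.
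\end{proof}

\begin{remark}
In particular the adjunction is Quillen whenever $LK \to I$ is a weak equivalence, which is the unit condition in Schwede and Shipley's definition of a weak monoidal Quillen pair \cite{ss}. For earlier sufficient conditions of this kind see \cite{mur} and \cite[Theorem~6.15]{str}. What Theorem~\ref{quillen} adds is the exact condition.
\end{remark}

\subsection{Examples}

If $\W$ is stable then $\Ho\W$ is additive. So by Proposition~\ref{additive}, in the situation of Theorem~\ref{quillen} the adjunction is Quillen if and only if $LK \to I$ is a weak equivalence. This applies in particular when $\WCat$ is the category of differential graded categories.

For simplicial sets the answer is different. It rests on the classical fact that a map from an acyclic space to a connected simple space is null-homotopic (compare \cite{hh}).

\begin{proposition}\label{sset}
Let $\W$ be the category of simplicial sets, with the cartesian product and either the Kan--Quillen or the Joyal model structure. Then $J$ is an acyclic comonoid in $\Ho\W$ if and only if it has the integral homology of a point.
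\end{proposition}

\begin{proof}
In both cases $\Ho\W$ is cartesian, so $\delta$ is the diagonal.

Suppose $J$ is an acyclic comonoid. It is non-empty by (A1). Let $A$ be an abelian group and $n \geq 0$, and let $G$ be the simplicial abelian group $K(A,n)$. As $G$ is a Kan complex, maps $J \to G$ in either homotopy category are elements of $H^n(J;A)$. For $h\colon J \to G$ the map
\[J \times G \lra G, \qquad (j,a) \longmapsto h(j)+a\]
is a $J$-isomorphism, with inverse given by $-h$. It is therefore constant, and restricting to $a=0$ shows that $h$ factors through a point up to homotopy. So $J$ has the cohomology of a point for all coefficients, and hence the homology of a point.

Conversely, suppose $J$ has the homology of a point, and choose a vertex $j_0$. This makes every map $h$ a retract of $J \times h$, so (A1) holds. For (A2) let $f$ be a $J$-isomorphism between fibrant objects $X$ and $Y$. Restriction to $j_0$ is a functor $(\Ho\W)_J \to \Ho\W$, so $f(j_0)$ is invertible. Composing with a constant $J$-isomorphism, we may assume that $X=Y$ and that $f(j_0)$ is the identity in $\Ho\W$. Let $M$ be the fibrant simplicial monoid $X^X$. Then $f$ and its inverse are represented by maps $f,g\colon J \to M$ whose pointwise products $fg$ and $gf$ are homotopic to the constant map at the identity.

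We claim that $f$ lands in the largest Kan complex $M^{\simeq}$ contained in $M$. There is only something to prove in the Joyal case. Consider the homotopy category of the quasi-category $M$, which is monoidal under the multiplication of $M$. For each vertex $j$, the objects $f(j)$ and $g(j)$ are inverse to each other up to isomorphism. For each edge $\alpha\colon j \to j'$, the morphism
\[f(\alpha) \otimes g(\alpha) \;=\; \big(f(\alpha) \otimes 1\big)\circ\big(1 \otimes g(\alpha)\big) \;=\; \big(1 \otimes g(\alpha)\big)\circ\big(f(\alpha) \otimes 1\big)\]
is invertible. So $f(\alpha) \otimes 1_{g(j')}$ is a split epimorphism and $f(\alpha) \otimes 1_{g(j)}$ is a split monomorphism. Tensoring with an invertible object is an equivalence, so $f(\alpha)$ is both a split epimorphism and a split monomorphism. It is therefore invertible, which proves the claim.

As $J$ is connected, $f$ lands in the identity component $N$ of $M^{\simeq}$. This is a connected Kan complex and a simplicial monoid, so it is a simple space. The obstructions to a null-homotopy of $f\colon J \to N$ lie in the groups $H^n(J;\pi_nN)$ for $n \geq 1$, with constant coefficients, and these vanish. Thus $f=c(1_X)$ in $\Ho\W$.
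\end{proof}

\begin{example}
Let $J$ be a simplicial set modelling the Poincar\'e homology sphere with an open ball removed. By Example~\ref{realise}, Theorem~\ref{quillen} and Proposition~\ref{sset}, replacing each mapping space $B(x,y)$ of a simplicial category by $B(x,y)^J$ is a right Quillen functor for the Bergner model structure, although $J$ is not contractible. The same construction with $J$ a circle, or a sphere of any dimension, is not a right Quillen functor.
\end{example}

Finally we record the corresponding result for 2-categories and biequivalences.

\begin{proposition}
Let $\W=\cat{Cat}$, with the cartesian product and the model structure whose weak equivalences are the equivalences of categories. Then $J$ is an acyclic comonoid in $\Ho\W$ if and only if it is connected and $H_1(J;\ZZ)=0$.
\end{proposition}

\begin{proof}
Morphisms of $\Ho\W$ are isomorphism classes of functors. We follow the proof of Proposition~\ref{sset}. For necessity, let $G$ be the abelian group $A$ regarded first as a discrete category and then as a one-object category. Isomorphism classes of functors $J \to G$ are the elements of $H^0(J;A)$ and $H^1(J;A)$ respectively, and as before they must all be constant. So $J$ is connected and $H_1(J;\ZZ)=0$.

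For sufficiency, the same reductions give a functor $f\colon J \to N$, where $N$ is now the groupoid of endofunctors of $X$ isomorphic to the identity. This groupoid is connected, and its automorphism group $A$ is abelian by the Eckmann--Hilton argument. As $H^1(J;A)=0$, the functor $f$ is isomorphic to the constant functor at $1_X$.
\end{proof}

\end{document}
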